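\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[framemethod=tikz]{mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Peel}{\mathsf{Peel}}
\newcommand{\one}{\mathbf{1}}

\title{Fault-Tolerant Spanners against Bounded-Degree Edge Failures:\\ Linear Dependence on the Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $f$-faulty-degree ($f$-FD) spanner must approximate distances after the failure of any edge set of maximum degree $f$. Bodwin, Haeupler and Parter [SODA '24] showed that every $n$-vertex weighted graph has an $f$-FD $(2k-1)$-spanner with $O(k)^k\cdot f^{1-1/k}n^{1+1/k}$ edges. The dependence on $f$ and $n$ is known to be optimal for fixed $k$. We study the dependence on $k$, with the following results.
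\begin{itemize}
\item \textbf{Upper Bound:} For all $n,f,k$, every $n$-vertex weighted graph has an $f$-FD $(2k-1)$-spanner with $O(k\cdot f^{1-1/k}n^{1+1/k})$ edges. The hidden constant is absolute, and no function of $k$ that is $o(k)$ can replace the factor $k$.
\item \textbf{Lower Bounds from Codes:} For $k\le\log_2(n/f)$, some graphs require $\Omega(k\cdot f^{1-1/(2k)}n^{1+1/(2k)})$ edges. In this range, any improvement of our upper bound by an unbounded factor would improve the Hamming bound for binary linear codes of distance $2k+1$ by $\omega(k)$ bits.
\end{itemize}
The upper bound is existential. Most of the spanner is sampled from a distribution given by a fixed-point theorem, and its size is controlled by the entropy of random walks. A logarithmic Sobolev inequality handles widely spread edge weights.
\end{abstract}

\section{Introduction}

A spanner is a sparse subgraph that approximately preserves distances. Every $n$-vertex graph has a spanner of stretch $2k-1$ with $O(n^{1+1/k})$ edges \cite{ADD93}. Fault-tolerant spanners keep their guarantee when part of the graph fails. In the classical model the total number of failures is bounded \cite{CLPR10,BDPW18,BP19}. This paper concerns the stronger model of Bodwin, Haeupler and Parter \cite{BHP24}, which bounds only the number of failures at each vertex.

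\subsection{Faulty-Degree Spanners}

All graphs are simple and undirected, with positive edge weights.

\begin{definition}[Faulty-Degree Spanners \cite{BHP24}]
A subgraph $H\subseteq G$ is an $f$-FD $t$-spanner of $G$ if $\dist_{H\setminus F}(u,v)\le t\cdot\dist_{G\setminus F}(u,v)$ for all vertices $u,v$ and all edge sets $F$ of maximum degree at most $f$.
\end{definition}

\begin{theorem}[\cite{BHP24}]
Every $n$-vertex graph has an $f$-FD $(2k-1)$-spanner with at most $O(k)^k\cdot f^{1-1/k}n^{1+1/k}$ edges.
\end{theorem}

A lower bound of $\Omega(f^{1-1/k}n^{1+1/k})$ follows from the girth conjecture \cite{BDPW18,BHP24}, and Bodwin and Lopez \cite{BL26} recently proved it unconditionally. This settles constant stretch. For growing $k$ the factor $O(k)^k$ is costly: it prevents the bound from ever reaching $fn\cdot\mathrm{polylog}\,n$. In contrast, Parter and Tzalik \cite{PT25} showed that $\Theta(fn\log(n/f))$ edges are necessary and sufficient to preserve connectivity alone, and they raised the problem of finding the optimal sparsity of FD spanners. We reduce the overhead to linear.

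\begin{theorem}[Main Result]\label{thm:main}
For all positive integers $n,f,k$, every $n$-vertex weighted graph has an $f$-FD $(2k-1)$-spanner with $O(k\cdot f^{1-1/k}n^{1+1/k})$ edges, where the hidden constant is absolute.
\end{theorem}

At $k=\log_2(n/f)$ the bound is $O(fn\log(n/f))$, which matches the connectivity lower bound of \cite{PT25}. So the best overhead that depends on $k$ alone is $\Theta(k)$. Table~\ref{tbl} summarizes the bounds.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
\textbf{Stretch} & \textbf{Size} & \textbf{Type} & \textbf{Citation}\\
\midrule
$2k-1$ & $O(k)^k\cdot f^{1-1/k}n^{1+1/k}$ & upper bound & \cite{BHP24}\\
$\mathrm{polylog}\,n$ & $fn\cdot\mathrm{polylog}\,n$ & upper bound (unweighted) & \cite{BHP24}\\
$\infty$ & $\Theta(fn\log(n/f))$ & tight bound & \cite{PT25}\\
$2k-1$ & $\Omega(f^{1-1/k}n^{1+1/k})$ & lower bound & \cite{BL26}\\
\midrule
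$2k-1$ & $O(k\cdot f^{1-1/k}n^{1+1/k})$ & upper bound & \textbf{this paper}\\
$2k-1$ & $\Omega(k\cdot f^{1-1/(2k)}n^{1+1/(2k)})$ & lower bound & \textbf{this paper}\\
\bottomrule
\end{tabular}
\caption{Size bounds for $f$-FD spanners. The last row assumes $k\le\log_2(n/f)$.}\label{tbl}
\end{table}

\subsection{Lower Bounds and the Remaining Gap}

One might guess that the true bound is the sum $f^{1-1/k}n^{1+1/k}+fn\log(n/f)$ of the two known lower bounds. It is not.

\begin{theorem}\label{thm:lb}
For all positive integers $n,f,k$ with $k\le\log_2(n/f)$, there is an $n$-vertex unweighted graph in which every $f$-FD $(2k-1)$-spanner has $\Omega(k\cdot f^{1-1/(2k)}n^{1+1/(2k)})$ edges.
\end{theorem}

For example, when $n/f=k^k$ this gives $\Omega(k^{3/2}fn)$, while the sum above is $O(fnk\log k)$.

Two questions remain open. First, we do not determine the extremal size for every triple $(n,f,k)$. The gap between the upper and lower bounds is now a factor $O(\min\{k,(n/f)^{1/(2k)}\})$. Lowering the upper bound would require an improvement to the Hamming bound for binary linear codes that, to our knowledge, is not available in any range of parameters (Corollary~\ref{cor:codes}). Second, our proof does not give a polynomial-time algorithm.

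\smallskip
\noindent\textbf{Related Work.} A bound of $O(kn^{1+1/k})$ is known for the \emph{parallel greedy spanner}, which adds a matching of edges in each round \cite{PoT26,BHHT26}. There, a short cycle through a new edge is blocked by edges of the same round. An FD fault set may contain edges of any age, and those results do not yield FD spanners.

\section{Technical Overview}

Write $\theta=(n/f)^{1/k}$, so that the goal is average degree $O(kf\theta)$.

\paragraph{Entropy of Walks.} Suppose that every vertex has $D\approx kfm$ outgoing edges. A $k$-step random walk on these edges meets a given fault set with probability about $kf/D=1/m$. Suppose also that the out-neighbors of each vertex come in groups of $m$, and that faults can separate the members of a group from each other. Then the endpoint of a walk nearly identifies the member at which it started. So each step adds $\ln m-O(1)$ to the entropy of the endpoint, which is impossible for $k$ steps once $m\gg\theta$. Entropy has been used in this spirit to prove the Moore bound \cite{AHL02,BR10}.

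\paragraph{A Fixed Point in Place of the Greedy Algorithm.} This calculation needs each vertex to use the \emph{same} $D$ edges at most of the steps, so that a group must remain separable in the presence of edges chosen after it. The greedy algorithm of \cite{BHP24} gives separation only from earlier edges. We instead let all vertices choose distributions over their edges simultaneously, each favoring groups that can be separated in the resulting random graph. Kakutani's theorem gives consistent choices. A vertex with no good choice can protect all of its edges cheaply. As in the Baswana--Sen algorithm \cite{BS07}, the other vertices advance to a later phase.

\paragraph{Drawing Twice.} A union bound forces us to care about groups that are separable with probability as small as $n^{-2m}$. We therefore put two independent samples into the spanner. If a group is separable in their union with this probability, then a single sample makes it separable after about $m\log n$ deletions on average. These deletions do little harm to the walks.

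\paragraph{Weights.} This approach handles weights within a factor of two, at cost $O(kf\theta)$ per vertex. It remains to ensure that a typical vertex pays this for only $O(1)$ weight classes. A greedy algorithm with a degree cap reduces the number to $O(\log^4\theta)$. A second, cheaper use of the entropy argument reduces it to $O(1)$.

\section{Preliminaries}

Fix $G=(V,E,w)$ and a total order on $E$ in which weights are nondecreasing. A \emph{fault set} is an edge set of maximum degree at most $f$. We identify subgraphs with their edge sets, and $V(E')$ is the set of endpoints of edges in $E'$. \emph{Class $i$} consists of the edges with weight in $[2^i,2^{i+1})$. Shannon entropy, in nats, is denoted $\Ent$.

A subgraph $H$ \emph{protects} an edge $e=uv$ if $\dist_{H\setminus F}(u,v)\le(2k-1)w(e)$ for every fault set $F\not\ni e$. This property survives the addition of edges to $H$. A subgraph that protects every edge of $G$ is an $f$-FD $(2k-1)$-spanner.

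Throughout the proof of Theorem~\ref{thm:main} we set
\[
\theta=(n/f)^{1/k},\qquad K=3k,\qquad c_0=e^{22},
\]
and we seek a spanner with $O(kf\theta n)$ edges. We may assume $\theta\ge2$. Indeed, if $n<2f$ then $G$ itself is small enough. If $n\ge 2f$ and $\theta<2$, we replace $k$ by the smaller value $\lfloor\log_2(n/f)\rfloor$, for which $\theta\in[2,4)$. Since $\ln n=k\ln\theta+\ln f$ and $\ln f\le f-1$, the assumption gives
\begin{equation}\label{eq:logn}
\ln n\le Kf\ln\theta.
\end{equation}
A \emph{width} is an integer $m\ge\max\{16,\sqrt\theta\}$.

We use the following standard consequence of Kakutani's theorem \cite{Kak41}. Let $\Sigma$ be a finite product of probability simplices on finite sets. Give each element of each set a payoff that is a continuous function on $\Sigma$. Then at some point of $\Sigma$, every factor is supported on elements of maximum payoff within its set.

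\smallskip
\noindent\textbf{Roadmap.} Section~\ref{sec:peel} defines the procedure $\Peel$, and Section~\ref{sec:entropy} proves the entropy lemma that limits how often it can make no final decision on an edge. Section~\ref{sec:single} treats one weight class, and Section~\ref{sec:general} completes the proof of Theorem~\ref{thm:main}. The lower bounds are in Section~\ref{sec:lb}.

\section{Samplers and the Peeling Procedure}\label{sec:peel}

\subsection{Proof Setup}

An \emph{$m$-star at $v$} is a set $S=\{u_1,\dots,u_m\}$ of neighbors of $v$, always indexed in the order of the edges $vu_a$.

\begin{definition}[Scattered Stars]
The star $S$ is \emph{scattered in} $Y\subseteq E$ if there are fault sets $F_1,\dots,F_m$ such that
\[
\dist_{(Y\setminus F_b)-v}(u_a,u_b)>(2k-2)\,w(vu_b)\qquad\text{for all }a<b.
\]
\end{definition}

This property does not depend on the edges of $Y$ at $v$, and it is inherited by subsets of $Y$.

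\begin{lemma}[Completion Lemma]\label{lem:complete}
Let $N$ be a set of neighbors of $v$ that contains no $m$-star scattered in $Y$. Then one can add fewer than $(f+1)m$ edges to $Y$ so that all edges $vu$ with $u\in N$ are protected.
\end{lemma}
\begin{proof}
Scan these edges in order, adding $vu$ whenever some fault set $F_u$ shows that it is not yet protected. Suppose that $(f+1)m$ edges are added. Select the latest one, $vu$, discard the at most $f$ added edges that lie in $F_u$, and repeat on the remaining edges. This gives a star $u_1,\dots,u_m$ with $vu_a\notin F_{u_b}$ for $a<b$. A path from $u_a$ to $u_b$ in $Y\setminus F_{u_b}$ of length at most $(2k-2)w(vu_b)$, preceded by $vu_a$, would contradict the choice of $F_{u_b}$. So the star is scattered in $Y$, a contradiction.
\end{proof}

\begin{definition}[Samplers]
A \emph{bundle} of width $m$ at $v$ is a family of $Kf$ pairwise disjoint $m$-stars at $v$. A \emph{sampler} of width $m$ at $v$ is a probability distribution on such bundles. It \emph{uses} the stars in its bundles of positive probability. The vertices of these stars form its \emph{support}.
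\end{definition}

Let $D=Kfm$. Draw a bundle from a sampler, a uniform star $S$ from the bundle, and a uniform vertex $u\in S$. The law $p$ of $u$ satisfies $p(u)\le1/D$. We associate $D$ \emph{slots} with the sampler, as follows. Partition $[0,D)$ into consecutive intervals of lengths $Dp(u)$, in a fixed order of the neighbors $u$. To \emph{draw} slot $i$, choose a uniform point of $[i-1,i)$ and return the neighbor $u$ whose interval contains it. We also say that the edge $vu$ is drawn. The law $p_i$ of slot $i$ depends continuously on the sampler, and
\begin{equation}\label{eq:slots}
\frac1D\sum_{i=1}^Dp_i=p,\qquad\text{and each $u$ has $p_i(u)>0$ for at most two slots $i$.}
\end{equation}
For a collection $\cS$ of samplers, $Y(\cS)$ denotes the random edge set obtained by drawing every slot of every sampler \emph{twice}, all independently.

\subsection{The Peeling Lemma}

\begin{lemma}[Peeling Lemma]\label{lem:peel}
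Let $\cS$ be a collection of samplers, let $E'\subseteq E$, and let $m$ be a width. Put $D=Kfm$ and $\tau=n^{-2m}$. One can
\begin{itemize}
\item extend $\cS$ to a collection $\cS^+$ by adding at most one sampler of width $m$ at each vertex of $V(E')$, using only edges of $E'$;
\item declare some of the vertices with a new sampler \emph{active}; and
\item partition $E'$ into \emph{bought} edges, \emph{leftover} edges, and a \emph{task} $\{vu:u\in N_v\}$ for each $v\in V(E')$,
\end{itemize}
so that the following hold. Here $q(v,S)$ is the probability that the star $S$ at $v$ is scattered in $Y(\cS^+)$.
\begin{enumerate}
\item[(a)] At most $D|V(E')|$ edges are bought, and $q(v,S)\le2\tau$ for every $m$-star $S\subseteq N_v$.
\item[(b)] If $v$ is active, every star $S$ used by its new sampler consists of active vertices and has $q(v,S)\ge\tau$.
\item[(c)] Both endpoints of a leftover edge $e$ are active. A walk that starts at one of them, and always moves into the support of the new sampler at its current vertex, uses only edges of weight at most $w(e)$.
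\end{enumerate}
\end{lemma}
\begin{proof}
All stars and bundles in this proof have width $m$ and use only edges of $E'$. Choose numbers $\kappa(e)\in(\tau,2\tau)$ that strictly decrease along the edge order. Let $\Sigma$ be the set of ways to choose a sampler at every vertex that has a bundle. It is a product of simplices. Each point of $\Sigma$ determines $\cS^+$, and the numbers $q(v,S)$ are continuous on $\Sigma$.

\smallskip\noindent\textbf{The Fixed Point.} The \emph{strength} of a bundle at $v$ is the minimum of the numbers $q(v,S)$ over its stars $S$ and the numbers $\kappa(vu)$ over its vertices $u$. For $x\in U\subseteq V(E')$, let $\beta_U(x)$ be the largest strength of a bundle at $x$ whose vertices lie in $U$, or $0$ if there is none. Put
\[
\Gamma(v)=\max_{U\ni v}\ \min_{x\in U}\beta_U(x).
\]
The \emph{payoff} of a bundle is the minimum of its strength and the numbers $\Gamma(u)$ over its vertices $u$. Payoffs are continuous on $\Sigma$. Fix a point at which every sampler is supported on bundles of maximum payoff.

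Call $v$ active if $\Gamma(v)>\tau$. Suppose that $v$ is active and that $U$ attains $\Gamma(v)$. Every $u\in U$ has $\Gamma(u)\ge\Gamma(v)$, and $v$ has a bundle inside $U$ of strength at least $\Gamma(v)$. So the maximum payoff at $v$ is at least $\Gamma(v)$. Hence, for every star $S$ used by the sampler at $v$ and every $u\in S$,
\begin{equation}\label{eq:closed}
q(v,S)\ge\Gamma(v),\qquad\kappa(vu)\ge\Gamma(v),\qquad\Gamma(u)\ge\Gamma(v).
\end{equation}
This proves (b).

\smallskip\noindent\textbf{The Partition.} Start with $U=V(E')$. While $U$ is nonempty, pick $x\in U$ minimizing $\beta_U(x)$, and call this minimum $\beta$. Then $\beta<2\tau$, and $\Gamma(u)\ge\beta$ for all $u\in U$. We classify the edges $xu\in E'$ with $u\in U$, and then remove $x$ from $U$.

An edge $e=xu$ with $\kappa(e)\le\beta$ becomes a leftover. Its endpoints have $\Gamma\ge\kappa(e)>\tau$. By \eqref{eq:closed}, every edge $e'$ on a walk as in (c) has $\kappa(e')\ge\kappa(e)$, and so $w(e')\le w(e)$. This proves (c).

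Among the neighbors $u\in U$ with $\kappa(xu)>\beta$, take a maximal family of disjoint stars $S$ with $q(x,S)>\beta$. It has fewer than $Kf$ stars, since otherwise it would contain a bundle of strength greater than $\beta=\beta_U(x)$. Buy the edges from $x$ to these stars, and let $N_x$ be the rest of these neighbors. By maximality, every star $S\subseteq N_x$ has $q(x,S)\le\beta$. This proves (a).
\end{proof}

We write $\Peel(E',m)$ for an application of Lemma~\ref{lem:peel} to the collection of all samplers created so far. The \emph{cost} of this call is $4Kfm|V(E')|$. In all our sequences of calls, an edge is passed to another call only after being left over.

\begin{lemma}[Assembly Lemma]\label{lem:assembly}
For any such sequence of calls, some subgraph protects every edge that was bought or placed in a task, and has size at most the total cost.
\end{lemma}
\begin{proof}
Let $\cS$ be the final collection. Consider a task at $v$ from a call of width $m$. Adding samplers can only lower the probability of being scattered. So each $m$-star in $N_v$ is scattered in $Y(\cS)$ with probability at most $2n^{-2m}$. There are at most $n^{m+1}$ pairs $(v,S)$ with $|S|=m$, and $\sum_{m\ge16}2n^{1-m}<1$. Hence there is an outcome $Y$ in which none of these stars is scattered. Take $Y$, the bought edges, and the edges from Lemma~\ref{lem:complete} for each task. A call contributes at most $2D+D+(f+1)m\le4D$ edges per vertex of $V(E')$.
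\end{proof}

\section{The Entropy Lemma}\label{sec:entropy}

Leftover edges let us build long walks through active vertices. A \emph{plan} records which sampler such a walk uses at each step.

\begin{definition}[Plans]
A \emph{plan} is a finite rooted tree of positive depth whose nodes are labeled by vertices of $G$. Each internal node $t$, with label $v$, is assigned the sampler $\sigma_t$ created at $v$ by some call in which $v$ is active. It has one child labeled $u$ for each $u$ in the support of $\sigma_t$. Thus each root-to-leaf branch traces a walk in $G$. We require:
\begin{enumerate}
\item[(P1)] The depth is at most $K$. The children of a node are either all leaves or all internal.
\item[(P2)] If $t'$ is an internal child of $t$, then $\sigma_{t'}$ comes from the same call as $\sigma_t$ or an earlier one, and its width is at least that of $\sigma_t$.
\item[(P3)] After a branch traverses an edge $e$, the rest of its walk has length at most $(k-1)w(e)$.
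\end{enumerate}
\end{definition}

\begin{lemma}[Entropy Lemma]\label{lem:entropy}
Every plan has a branch whose samplers have widths $m_1,\dots,m_r$ with $\prod_{j=1}^r(m_j/c_0)\le\theta^k$.
\end{lemma}

\subsection{From Two Draws to One}

The next lemma and its inductive proof are modeled on Talagrand's inequalities for control by several points \cite{Tal95}.

\begin{lemma}\label{lem:two}
Let $X=(X_1,\dots,X_r)$ have independent, finitely supported coordinates, and let $X',X''$ be independent copies of $X$. Let $\cD$ be a set of pairs with $P=\Pr[(X',X'')\in\cD]>0$. Define
\[
\delta(x)=\min_{(y,z)\in\cD}\big|\{i:x_i\notin\{y_i,z_i\}\}\big|.
\]
Then $\E\,\delta(X)\le2\ln(1/P)$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Define $g(s,s')\in[0,\infty]$ by
\[
\Pr[(X',X'')\in\cD\mid X_1'=s,\ X_1''=s']=e^{-g(s,s')/2}.
\]
Let $g_0=\min g$, and put
\[
a(s)=\min\Big\{1,\ \min_{s'}g(s,s')-g_0,\ \min_{s'}g(s',s)-g_0\Big\}\in[0,1].
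\]
The induction hypothesis, applied to the section of $\cD$ with first coordinates $(y_1,z_1)$, gives $\E[\delta(X)\mid X_1=s]\le g(y_1,z_1)+\one[s\notin\{y_1,z_1\}]$. Choosing the best section yields $\E\,\delta(X)\le g_0+\E a$, where $a=a(X_1)$.

Let $a'=a(X_1')$, $a''=a(X_1'')$ and $M=\max\{a',a''\}-\E a$. Since $g(s,s')\ge g_0+\max\{a(s),a(s')\}$, we have $P\le e^{-(g_0+\E a)/2}\,\E e^{-M/2}$. Also
\[
\E M=\tfrac12\E|a'-a''|\ge\tfrac12\E(a'-a'')^2=\Var a,\qquad\E M^2\le2\Var a.
\]
As $e^{-x}\le1-x+x^2$ for $|x|\le1$, it follows that $\E e^{-M/2}\le1$. Hence $g_0+\E a\le2\ln(1/P)$.
\end{proof}

\subsection{The Gain from One Step}

Fix a plan. Draw every slot \emph{once}, independently, and let $X=(X_i)$ be the vector of results. Given $X$, a \emph{random walk} on the plan moves from an internal node $t$ by picking a uniform slot $i$ of $\sigma_t$ and going to the child labeled $X_i$. It stops at a leaf. Let $\iota_t(X)$ be the mutual information, for this fixed $X$, between the first slot $I$ picked by a walk started at $t$ and the label $Z$ of its final node.

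Given $X$, the probability that a walk picks a prescribed sequence of slots and reads prescribed values is a constant times the indicator that $X$ has those values. So conditioning on such a history \emph{pins} the slots that were read. It leaves all other coordinates of $X$ independent, with their original laws.

\begin{lemma}\label{lem:step}
Let $t$ be an internal node whose sampler has width $m$, and suppose that at most $K$ slots are pinned. Then $\E\,\iota_t(X)\ge\ln(m/c_0)$.
\end{lemma}
\begin{proof}
Let $v$ be the label of $t$, and let $D=Kfm$. Let $J$ be the set of slots that existed at the end of the call that created $\sigma_t$, excluding those of samplers located at $v$. By (P2), a walk from a child of $t$ reads only slots in $J$ until it reaches a node labeled $v$.

\smallskip\noindent\textbf{Scattering in One Draw.} Fix a star $S=\{u_1,\dots,u_m\}$ used by $\sigma_t$. By Lemma~\ref{lem:peel}(b), two draws of the slots in $J$ scatter $S$ with probability at least $n^{-2m}$. Apply Lemma~\ref{lem:two} to this event. We obtain a set $B_S\subseteq J$ such that $S$ is scattered in the set $Y_S$ of edges that $X$ draws in the slots $J\setminus B_S$. Let $F_1,\dots,F_m$ be fault sets that witness this. We choose all of these objects as functions of $X_J$. Pinning one coordinate changes $\delta$ by at most $1$, so
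\begin{equation}\label{eq:bad}
\E|B_S|\le4m\ln n+K.
\end{equation}

\smallskip\noindent\textbf{A Decoder for One Star.} For a vertex $z$, define
\[
\mathcal{L}(z)=\{b:\dist_{(Y_S\setminus F_b)-v}(u_b,z)\le(k-1)w(vu_b)\},
\]
with $\mathcal{L}(v)=\emptyset$, and
\[
\varphi_S(u_a,z)=\frac1{2m}+\one[a\in\mathcal{L}(z)]\cdot2^{-2-|\{b\in\mathcal{L}(z):\,b>a\}|}.
\]
Then $\sum_a\varphi_S(u_a,z)\le1$ for every $z$.

Consider a walk from the child labeled $u_a$, with final label $Z$. Call it \emph{dirty} if it visits $v$, reads a slot of $B_S$, or uses an edge of $F_a$. Let $R$ be the number of $b>a$ such that it uses an edge of $F_b$ before reaching $v$.

Suppose that the walk is not dirty. Then $a\in\mathcal{L}(Z)$ by (P3). Moreover, the walk uses an edge of $F_b$ for every $b>a$ in $\mathcal{L}(Z)$. Otherwise $u_a$ and $u_b$ would both be within distance $(k-1)w(vu_b)$ of $Z$ in $(Y_S\setminus F_b)-v$, contrary to scatteredness. Thus, whether or not the walk is dirty,
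\[
-\ln\varphi_S(u_a,Z)\le(R+2)\ln2+\one[\text{dirty}]\ln m.
\]
Let $\gamma_S(u_a)$ be the expectation of the right side given $X$. That side is determined by the walk up to its first visit to $v$. So $\gamma_S(u_a)$ is a function of $X_J$ alone.

We bound it for fixed $X$. By \eqref{eq:slots} and (P2), each step goes to a given vertex with probability at most $2/D$, and uses an edge of a given fault set with probability at most $2f/D$. There are at most $K$ steps. So the walk visits $v$ with probability at most $2/m$, and meets any one $F_b$ with probability at most $2/m$. In particular $\E[R\mid X]\le2$. A given slot at a vertex $y$ is read with probability at most $(\one[u_a=y]+2K/D)/D$, and these bounds sum over $a$ to at most $3/D$. Therefore
\[
\frac1m\sum_a\Pr[\text{the walk from $u_a$ is dirty}\mid X]\le\frac4m+\frac{3|B_S|}{mD}.
\]
By \eqref{eq:logn}, \eqref{eq:bad} and $\theta\le m^2$, the expectation of the right side is at most $(7+24\ln m)/m$. Hence
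\begin{equation}\label{eq:gamma}
\frac1m\sum_{u\in S}\E\,\gamma_S(u)\le4\ln2+\frac{7\ln m+24\ln^2m}{m}\le19.
\end{equation}

\smallskip\noindent\textbf{A Decoder for the Slot.} Recall the random pair $(S,u)$ that defines the law $p$ of the sampler $\sigma_t$. Let $\varphi(u,z)$ and $\gamma(u)$ be the averages of $\varphi_S(u,z)$ and $\gamma_S(u)$ over the conditional law of $S$ given $u$. These are functions of $X_J$, and
\begin{equation}\label{eq:phi}
\frac1{2m}\le\varphi\le1,\qquad\sum_up(u)\varphi(u,z)\le\frac1m,\qquad\sum_up(u)\,\E\,\gamma(u)\le19.
\end{equation}
Put $\bar\varphi(z)=\frac1D\sum_i\varphi(X_i,z)$, where $i$ ranges over the slots of $\sigma_t$. Now start the walk at $t$. For fixed $X$ and $z$, the numbers $\varphi(X_i,z)/(D\bar\varphi(z))$ form a distribution on slots. Cross entropy is an upper bound on $\Ent(I\mid Z)$, and $\Ent(I)=\ln D$. Therefore
\begin{equation}\label{eq:dv}
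\E\,\iota_t(X)\ge\E\ln\varphi(X_I,Z)-\E\ln\bar\varphi(Z).
\end{equation}

Consider the first term. The slot $I$ is pinned with probability at most $K/D\le1/m$, in which case $-\ln\varphi\le\ln(2m)$. An unpinned slot $i$ of $\sigma_t$ has law $p_i$ and is independent of $X_J$. By convexity of $-\ln$, we have $\E[-\ln\varphi(X_i,Z)\mid X,\,I=i]\le\gamma(X_i)$. So \eqref{eq:slots} and \eqref{eq:phi} give
\[
\E[-\ln\varphi(X_I,Z)]\le\frac{\ln(2m)}m+19\le20.
\]

For the second term, condition on $X_J$ and on the whole history of the walk from $t$. This determines $\varphi$ and $Z$. At most $2K$ slots of $\sigma_t$ are now pinned, and the others keep their laws. By \eqref{eq:slots} and \eqref{eq:phi}, $\E\,\bar\varphi(Z)\le1/m+2K/D\le3/m$. Jensen's inequality and \eqref{eq:dv} give $\E\,\iota_t(X)\ge\ln(m/3)-20\ge\ln(m/c_0)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Start a random walk at the root, and let $Z$ be its final label. Given $X$, this label is determined by the slots that the walk picks. The chain rule gives
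\[
\ln n\ge\Ent(Z\mid X)=\E\sum_{t}\iota_t(X),
\]
where the sum is over the internal nodes visited. Let $m_t$ be the width of $\sigma_t$. Conditioned on any history leading to $t$, Lemma~\ref{lem:step} shows that the term for $t$ has expectation at least $\ln(m_t/c_0)$.

By (P1), all children of the last internal node $t$ are leaves. For that node $Z=X_I$, so \eqref{eq:slots} gives $\iota_t(X)\ge\ln(Kfm_t/2)\ge\ln f+\ln(m_t/c_0)$. Altogether $\E\sum_t\ln(m_t/c_0)\le\ln(n/f)=k\ln\theta$, and some branch does at least as well as the average.
\end{proof}

As a first application, we dispose of bounded $k$.

\begin{lemma}\label{lem:smallk}
Theorem~\ref{thm:main} holds for $k<100$.
\end{lemma}
\begin{proof}
Make $k$ calls of width $m=\lceil2c_0\theta\rceil$, the first on $E$ and each later one on the leftovers of its predecessor. Suppose that the last call has a leftover edge. From one of its endpoints, take one step with the sampler of call $k$, then one with that of call $k-1$, and so on down to call $1$. An edge traversed with call $j>1$ is a leftover of call $j-1$. By Lemma~\ref{lem:peel}(c), the next step is therefore defined and is no heavier. This is a plan in which every branch has product $(m/c_0)^k>\theta^k$, contradicting Lemma~\ref{lem:entropy}. So nothing is left over. Since $k$ is bounded, the total cost is $O(f\theta n)$, and Lemma~\ref{lem:assembly} applies.
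\end{proof}

From now on, $k\ge100$.

\section{Sparse Spanners for a Single Weight Class}\label{sec:single}

To obtain linear dependence on $k$, most steps of a plan must come from a few calls. Within one call the weights along a walk need not decrease, so we must control them by other means. We use narrower weight intervals for the steps closer to the root.

\begin{lemma}\label{lem:single}
Let $E_0\subseteq E$ have weights in $[W,2W)$. There is a sequence of calls, starting from $E_0$ and of total cost $O(kf\theta|V(E_0)|)$, after which no edge of $E_0$ is left over.
\end{lemma}
\begin{proof}
Let $m_0=16^L$ be the least power of $16$ that exceeds $4^8c_0\theta$. Put $r=\min\{L,\lceil\log_2k\rceil\}$ and $m_\ell=m_0/4^\ell$. For $\ell\le r$ we have $m_\ell\ge\sqrt{m_0}$, so $m_\ell$ is a width.

In phase $\ell=1,\dots,r$, divide $[W,2W)$ into $2^\ell$ equal intervals and split $E_{\ell-1}$ accordingly. Call $\Peel$ with width $m_\ell$ on each part, and let $E_\ell$ be the union of the leftovers. Finally, call $\Peel(E_r,m_r)$. The total cost is at most
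\[
4Kf|V(E_0)|\Big(m_r+\sum_{\ell=1}^r2^\ell m_\ell\Big)\le8Kfm_0|V(E_0)|.
\]

\smallskip\noindent\textbf{The Plan.} Suppose that the final call has a leftover edge. Put $T_\ell=k-\lceil k/2^\ell\rceil$, so that $T_0=0$ and $T_r\le k-1$. From an endpoint of the leftover edge, take one step with the sampler of the final call. Then perform stages $\ell=r,\dots,1$, as follows.

The most recently traversed edge $e'$ was an input to a call made after phase $\ell$. So it lies in $E_\ell$, and it is a leftover of exactly one call of phase $\ell$. Stage $\ell$ takes $T_\ell-T_{\ell-1}$ steps with the samplers of that call. By Lemma~\ref{lem:peel}(b,c), these steps are defined and have weight at most $w(e')$.

Conditions (P1) and (P2) are immediate. The first edge is followed by $T_r\le k-1$ edges that are no heavier. An edge $e$ in stage $\ell$ is followed by at most $T_\ell-1$ edges. Those in the same stage lie in the same weight interval as $e$, and those in later stages are no heavier than the last edge of stage $\ell$. So their total weight is at most
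\[
(T_\ell-1)(1+2^{-\ell})\,w(e)\le\big(k(1-4^{-\ell})-1\big)w(e)\le(k-1)w(e).
\]
This verifies (P3).

\smallskip\noindent\textbf{The Product of Widths.} Since $2^\ell<2k$ for $\ell\le r$, we have $T_\ell-T_{\ell-1}\le\lceil k/2^\ell\rceil\le3k/2^\ell$. On every branch, the product of the widths is therefore
\[
m_0^{T_r+1}\cdot4^{-r-\sum_\ell\ell(T_\ell-T_{\ell-1})}\ge m_0^{T_r+1}\cdot4^{-7k}.
\]
The deficit $k-(T_r+1)=\lceil k/2^r\rceil-1$ is zero unless $r=L$. In that case it is at most $k/2^L$, and $m_0^{k/2^L}=16^{kL/2^L}\le4^k$. So the product is at least $(m_0/4^8)^k>(c_0\theta)^k$. It has at most $k$ factors, which contradicts Lemma~\ref{lem:entropy}.
\end{proof}

\section{Sparse Spanners for General Weights}\label{sec:general}

\subsection{The Capped Greedy Algorithm}

We begin with the greedy algorithm of \cite{BHP24}, modified by a cap on each weight class.

\begin{mdframed}[backgroundcolor=gray!20]
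\begin{center}\textbf{Algorithm $\mathsf{CappedGreedy}$}\end{center}
Start with $H_0=\emptyset$. For each edge $e\in E$, in order:
\begin{itemize}
\item If $H_0$ protects $e$, skip it.
\item Otherwise, if an endpoint of $e$ has fewer than $kf$ out-edges in the class of $e$, add $e$ to $H_0$, oriented away from that endpoint.
\item Otherwise, \emph{defer} $e$.
\end{itemize}
\end{mdframed}

Call an ordered weighted graph $H$ \emph{$f$-critical} if each edge $e=uv$ has an edge set $F_e$ of degree at most $f$ with $\dist_{H_{<e}\setminus F_e}(u,v)>(2k-1)w(e)$. Here $H_{<e}$ consists of the edges before $e$, and $f\ge1$ may be real. The graph $H_0$ is $f$-critical. Criticality is preserved by taking subgraphs and by splitting vertices. This subsection proves the following bound.

\begin{lemma}\label{lem:capped}
$|H_0|=O(kfn\ln^4\theta)$.
\end{lemma}

The core of the proof finds a well-connected subgraph by maximizing a penalized density, in the tradition of sublinear expanders \cite{KS96}. We maximize over probability distributions rather than vertex sets. This yields a logarithmic Sobolev inequality, to which we apply Herbst's argument \cite{Led01}. As in \cite{PT25}, the contradiction comes from the last edge of the subgraph.

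\begin{lemma}\label{lem:lsi}
Let $L\ge1$ and $\Delta\ge kf$. Let $H$ be an $f$-critical graph on $N\le e^{kL}$ vertices, which are partitioned into $A$ and $B$. Suppose that each vertex of $A$ has at most $\Delta$ edges in each class, that $B$ is independent, and that the edges at each vertex of $B$ lie in a single class. Then $|H|\le c_1L^2\Delta N$, where $c_1=4\cdot10^6$.
\end{lemma}
\begin{proof}
Suppose not, and put $\rho=10^6L\Delta/k\ge1$. Let $M(a,b)=ab/(a+b)$, with $M(0,0)=0$. For a probability distribution $g$ on the vertices, define
\[
\Phi(g)=\sum_{xy\in H}M(g_x,g_y)-\rho\,\Ent(g)-\rho\,\frac{|\operatorname{supp}g|}{N}.
\]
This function is upper semicontinuous, so it has a maximizer $g$. Let $S$ be its support. The uniform distribution has value $|H|/(2N)-\rho\ln N-\rho>0$, so $H[S]$ has an edge. Expectations below are with respect to $g$.

\smallskip\noindent\textbf{A Logarithmic Sobolev Inequality.} Let $h:S\to[0,\infty)$ have $\E h=1$. For $xy\in H[S]$, direct calculation gives
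\[
M(g_xh_x,g_yh_y)=M(g_x,g_y)\frac{g_yh_x+g_xh_y}{g_x+g_y}-\cE_{xy}(h),\qquad
\cE_{xy}(h)=\frac{M(g_x,g_y)^2(h_x-h_y)^2}{g_xh_x+g_yh_y},
\]
where $\cE_{xy}(h)=0$ if $h_x=h_y=0$. Also $\Ent(gh)=\E[h\ln(1/g)]-\E[h\ln h]$. Hence, for some linear functional $\Lambda$,
\[
0\ge\Phi(gh)-\Phi(g)=\Lambda(h-1)-\sum_{xy\in H[S]}\cE_{xy}(h)+\rho\,\E[h\ln h]+\frac\rho N|\{h=0\}|.
\]
Take $h=1\pm\varepsilon\psi$ with $\E\psi=0$. All terms except the first are $O(\varepsilon^2)$, so $\Lambda(\psi)=0$. Thus, for every $h$ as above,
\begin{equation}\label{eq:lsi}
\rho\,\E[h\ln h]+\frac\rho N|\{h=0\}|\le\sum_{xy\in H[S]}\cE_{xy}(h).
\end{equation}

First let $h$ vanish at one vertex $x\in S$ and equal $1/(1-g_x)$ elsewhere. Then $\E[h\ln h]\ge0$. Only edges at $x$ contribute to the right side, each at most $g_x/(1-g_x)$. So $1/N\le Ng_x/(1-g_x)$, which gives
\begin{equation}\label{eq:mass}
g_x\ge N^{-3}\qquad\text{for all }x\in S.
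\end{equation}
We also note that $M(g_x,g_y)\le g_x$, so
\begin{equation}\label{eq:charge}
\cE_{xy}(h)\le g_xh_x(1-h_y/h_x)^2\qquad\text{whenever }h_x\ge h_y>0.
\end{equation}

\smallskip\noindent\textbf{Distances after Faults.} Let $e=uv$ be the last edge of $H[S]$, and let $H'=H[S]\setminus(F_e\cup\{e\})$. Measure all lengths in units of $w(e)$. Define
\[
\phi(x)=\min\{k,\dist_{H'}(u,x)\}+\omega(x).
\]
Here $\omega(x)=0$ for $x\in A$. For $x\in B$, it is the largest weight of an edge of $H[S]$ at $x$, or $0$ if there is none. Every edge of $H'$ can then be written as $xy$ with
\[
x\in A\qquad\text{and}\qquad0\le\phi(y)-\phi(x)\le3w(xy).
\]
The squared weights of the edges of $H'$ at a vertex of $A$ sum to at most $\Delta(1+1+\frac14+\frac1{16}+\cdots)\le3\Delta$.

For $\lambda>0$, let $h=e^{-\lambda\phi}/\E e^{-\lambda\phi}$. By \eqref{eq:charge}, the edges of $H'$ contribute at most $27\Delta\lambda^2$ to the right side of \eqref{eq:lsi}. The removed edges have maximum degree at most $2f$, so they contribute at most $2f$. The function $\Psi(\lambda)=\lambda^{-1}\ln\E e^{-\lambda\phi}$ therefore satisfies
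\[
\Psi'(\lambda)=\frac{\E[h\ln h]}{\lambda^2}\le\frac{2f}{\rho\lambda^2}+\frac{27\Delta}\rho.
\]
Integrating from $1/k$ to $300L$ gives
\[
\Psi(300L)-\Psi(1/k)\le\frac{2fk+8100L\Delta}\rho\le\frac k{100}.
\]
Since $\phi(u)\le1$, inequality \eqref{eq:mass} gives $\Psi(300L)\ge-1-k/100\ge-k/50$. Hence $\E e^{-\phi/k}\ge e^{-0.03}>(1+e^{-1/2})/2$. So more than half of the mass of $g$ lies within distance $k/2$ of $u$ in $H'$. The same holds for $v$. Thus $\dist_{H'}(u,v)\le k$, contradicting the choice of $F_e$.
\end{proof}

Next we allow large in-degrees.

\begin{lemma}\label{lem:hubs}
Let $L\ge1$, and let $H$ be an $f$-critical graph on $N$ vertices, with $2N^2\le e^{kL}$. Suppose that $H$ is oriented so that each vertex has at most $kf$ out-edges in each class. Then $|H|=O(L^4kfN)$.
\end{lemma}
\begin{proof}
Put $\Delta=kf$ and $\Delta'=8c_1L^2\Delta$. A pair $(v,i)$ is a \emph{hub} if $v$ has more than $\Delta'$ edges in class $i$. There are at most $2|H|/\Delta'$ hubs. An endpoint $v$ of a class-$i$ edge counts as a hub if $(v,i)$ is one. We consider three kinds of edges.
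\begin{itemize}
\item At most $2|H|\Delta/\Delta'\le|H|/4$ edges have a hub as their tail.
\item Consider the edges with a hub as their head but not as their tail. Create a new vertex for each hub, and move the heads of these edges to it. Apply Lemma~\ref{lem:lsi}, with $B$ the set of new vertices. There are at most $c_1L^2\Delta(N+2|H|/\Delta')=c_1L^2\Delta N+|H|/4$ such edges.
\item At most $c_1L^2\Delta'N$ edges have no hub endpoint, by Lemma~\ref{lem:lsi} with $B=\emptyset$.
\end{itemize}
Summing these bounds and rearranging proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:capped}]
Put $Q=n/f=\theta^k\ge2^{100}$ and $L=5\ln\theta$. The size condition of Lemma~\ref{lem:hubs} holds for graphs on at most $3Q^2$ vertices. If $f\le Q$, then $n\le Q^2$ and we apply that lemma directly.

Otherwise we sample vertices, following \cite{BP19}. Keep each vertex independently with probability $p=Q/f$, and keep an edge of $H_0$ if both its endpoints are kept. Call the sample \emph{good} if
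\begin{itemize}
\item it has at most $3Q^2$ vertices;
\item for each kept edge $xy$, at most $3kQ$ out-edges of $x$ in the class of $xy$ are kept; and
\item for each kept edge $e$ and kept vertex $x$, at most $3Q$ edges of $F_e$ at $x$ are kept.
\end{itemize}
Condition on a fixed edge being kept. Each requirement is indexed by at most three vertices. Given that these are kept, it fails with probability at most $e^{-Q/3}$, by the Chernoff bound. The expected number of ordered triples of kept vertices is at most $(Q^2+5)^3$. So the sample is good with conditional probability at least $1-3(Q^2+5)^3e^{-Q/3}\ge1/2$.

It follows that some good sample has at least $p^2|H_0|/2$ edges. This sample is $3Q$-critical, so Lemma~\ref{lem:hubs} gives $p^2|H_0|=O(L^4kQ^3)$. Since $Q^3/p^2=fn$, we get $|H_0|=O(L^4kfn)$.
\end{proof}

Let $E_i$ be the set of deferred edges of class $i$. Every vertex of $V(E_i)$ has $kf$ out-edges of class $i$ in $H_0$. Hence
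\begin{equation}\label{eq:deferred}
\sum_i|V(E_i)|\le\frac{|H_0|}{kf}=O(n\ln^4\theta).
\end{equation}

\subsection{Reducing to a Constant Number of Classes per Vertex}

\begin{lemma}\label{lem:levels}
There is a sequence of calls on the deferred edges, of total cost $O(kf\theta n)$, whose leftover sets $E_i'\subseteq E_i$ satisfy $\sum_i|V(E_i')|\le9n$.
\end{lemma}
\begin{proof}
Let $m=\lceil2c_0\sqrt\theta\rceil$ and $s=\lceil k/5\rceil$. Each vertex has a \emph{level}, initially $0$. Process the classes in increasing order. For class $i$, let $E_{i,c}$ consist of the edges of $E_i$ whose higher endpoint level is $c$. Call $\Peel(E_{i,c},m)$ for each nonempty $E_{i,c}$, and let $E_i'$ be the union of the leftovers. After all these calls, update the level of each $v\in V(E_i')$ to $c+1$, where $c$ is largest such that $v$ is incident to a leftover of $E_{i,c}$. This strictly increases its level.

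We show that no vertex reaches level $10$. To each vertex $v$ that receives level $c+1\le10$ in class $i$, we attach a plan with $c+1$ stages. The first stage starts at $v$ and takes $s$ steps with the samplers of the call on $E_{i,c}$. If the vertex reached did not have level $c$ just before class $i$, the stage takes one more such step. Every edge of $E_{i,c}$ has an endpoint that had level $c$, so the stage ends at such a vertex. If $c\ge1$, we continue with the plan that this vertex had before class $i$. If $c=0$, we stop.

The depth is at most $10(s+1)\le K$. A stage with $c=0$ has exactly $s$ steps, so (P1) holds. Condition (P2) is clear. The stages of a branch use strictly decreasing classes. So the part of a branch after an edge $e$ of class $j$ has length at most
\[
(s+1)(2^{j+1}+2^j+\cdots)\le4(s+1)w(e)\le(k-1)w(e),
\]
which is (P3).

A plan with $10$ stages has at least $2k$ steps on every branch, each of width $m$. Since $(m/c_0)^{2k}>\theta^k$, Lemma~\ref{lem:entropy} rules this out. So each vertex lies in at most $9$ of the sets $V(E_i')$, and there are at most $10$ calls per class. By \eqref{eq:deferred}, their total cost is $O(kf\sqrt\theta\cdot n\ln^4\theta)=O(kf\theta n)$.
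\end{proof}

\subsection{Proof Wrapup}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:smallk} we may assume $k\ge100$. Run $\mathsf{CappedGreedy}$. Its output $H_0$ protects every edge that is not deferred, and $|H_0|=O(kf\theta n)$ by Lemma~\ref{lem:capped}. Make the calls of Lemma~\ref{lem:levels} on the deferred edges, followed by the calls of Lemma~\ref{lem:single} on each set $E_i'$. No edge is left over at the end, and the total cost is
\[
O(kf\theta n)+O(kf\theta)\sum_i|V(E_i')|=O(kf\theta n).
\]
By Lemma~\ref{lem:assembly}, a subgraph of this size protects all deferred edges. Its union with $H_0$ is an $f$-FD $(2k-1)$-spanner with $O(kf\theta n)=O(k\cdot f^{1-1/k}n^{1+1/k})$ edges.
\end{proof}

\section{Existential Lower Bounds from Linear Codes}\label{sec:lb}

The lower bound of \cite{PT25} uses a blow-up of the hypercube. We replace the hypercube by the coset graph of a code. Cayley graphs without short relations play a similar role for rainbow cycles \cite{KMSV07}.

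\paragraph{The Construction.} Let $A$ be a set of $d$ vectors in $\mathbb{F}_2^r$, any $2k$ or fewer of which are linearly independent. Equivalently, $A$ lists the columns of a parity-check matrix of a binary linear code of length $d$ and distance at least $2k+1$. The graph $G_A$ has vertex set $\mathbb{F}_2^r\times[f]$. It joins $(x,i)$ to $(y,j)$ whenever $x+y\in A$, and we call $x+y$ the \emph{direction} of this edge. It has $n=f2^r$ vertices and $dfn/2$ edges, all of weight $1$.

\paragraph{The Analysis.}

\begin{lemma}\label{lem:code}
Every $f$-FD $(2k-1)$-spanner of $G_A$ contains all of its edges.
\end{lemma}
\begin{proof}
Suppose that a spanner omits an edge $e$ of direction $a$. Fail all other edges of direction $a$, which form a set of degree at most $f$. A surviving path of at most $2k-1$ edges between the endpoints of $e$ would express $a$ as a sum of at most $2k-1$ vectors from $A\setminus\{a\}$. This contradicts the choice of $A$.
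\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We use the Gilbert--Varshamov argument \cite{MS77}. Let $r=\lfloor\log_2(n/f)\rfloor\ge k$, and let $A$ be a maximal set as above. Every vector is a sum of at most $2k-1$ elements of $A$. So $d\ge r$ and $2^r\le\sum_{i<2k}\binom di$. If $r\ge2k$, the sum is at most $(ed/2k)^{2k}$, and therefore $d\ge(2k/e)2^{r/(2k)}$. If $r<2k$, then $d\ge k\ge(k/2)2^{r/(2k)}$. In both cases $d=\Omega(k(n/f)^{1/(2k)})$. Pad $G_A$ with isolated vertices and apply Lemma~\ref{lem:code}.
\end{proof}

The same construction turns upper bounds for spanners into upper bounds for codes.

\begin{corollary}\label{cor:codes}
Fix $f,k,r$ and $\varepsilon>0$. Suppose that every unweighted graph on $n=f2^r$ vertices has an $f$-FD $(2k-1)$-spanner with at most $\varepsilon k\cdot f^{1-1/k}n^{1+1/k}$ edges. Then every binary linear code of length $d$, redundancy $r$ and distance at least $2k+1$ satisfies
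\[
r\ge k\log_2(d/k)+k\log_2\frac1{2\varepsilon}.
\]
\end{corollary}
\begin{proof}
Lemma~\ref{lem:code} gives $dfn/2\le\varepsilon kfn\,2^{r/k}$. Rearrange.
\end{proof}

For comparison, the Hamming bound \cite{MS77} is $r\ge\log_2\sum_{i\le k}\binom di$, and for $d\ge k$ its right side is at most $k\log_2(d/k)+k\log_2e$. So, for $k\le\log_2(n/f)$, a version of Theorem~\ref{thm:main} with $\varepsilon\to0$ would improve it by $\omega(k)$ bits.

\end{document}
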